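\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\toP}{\overset{\Pb}{\to}}
\newcommand{\pin}{\pi_{\mathrm{entrance}}}
\newcommand{\pout}{\pi_{\mathrm{exit}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Convergence\\ of Perturbed Random Walks\\
to Walsh's Brownian Motion}
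\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Markov chain that moves along each of $m$ rays as a centered random
walk with finite variance, and is sent back to one of the rays whenever it
reaches or passes the origin. Pavlyukevich and Pilipenko proved that its Donsker
scaling converges to a Walsh Brownian motion, jointly with the local time. We
give a short, self-contained proof of their theorem. The limit is identified by
testing the chain against sines and cosines, as in the classical proof of the
central limit theorem. Nothing about Walsh's Brownian motion is used beyond the
transition function that defines it, and the steps need not be $1$-arithmetic.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a random walk on $\mbZ$ whose steps have mean zero and variance
$v^2\in(0,\infty)$. By Donsker's theorem, $S([n\cdot])/(v\sqrt n)$ converges in
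law to a Brownian motion. Suppose now that the transition probabilities are
changed on a finite set, called a \emph{membrane}. In $n$ steps the walk meets
the membrane about $\sqrt n$ times, and this is just often enough to change the
limit.

Harrison and Shepp \cite{HS} discovered the effect for the simple random walk
with a bias at one point, where the limit is a \emph{skew Brownian motion} (SBM).
Larger membranes and more general steps were treated by Minlos and Zhizhina
\cite{MZ}, Pilipenko and Prykhodko \cite{PPr}, Iksanov and Pilipenko \cite{IP},
and Ngo and Peign\'e \cite{NP}. Pavlyukevich and Pilipenko
\cite[Theorem 3.3]{PP} then proved a general theorem for chains on $m$ rays, with
an arbitrary centered finite-variance step on each ray. The limit is a
\emph{Walsh Brownian motion} (WBM) with explicit weights, and the case $m=2$
settles the membrane problem.

The proof in \cite{PP} rests on a martingale characterization of the WBM from
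\cite{BPP}, which goes back to Barlow, Pitman and Yor \cite{BPY}. It requires
the quadratic variations of the limit on each ray, and these are obtained from a
theorem on convergence of stochastic integrals, applied to discontinuous
integrands. The radial part is handled by a limit theorem of Pilipenko and
Sarantsev \cite{PS}. In a recent survey, Pilipenko \cite{Pil} takes a different
route. He starts from the theorem of Bayraktar, Zhang and Zhang \cite{BZZ}, see
also \cite{BP}, that a WBM consists of $m$ independent reflected Brownian motions
run on the unique clocks that keep their local times in fixed proportions.%
\footnote{Our account of \cite{Pil} follows the description of the method in its
first two sections. We have not consulted the monograph \cite{IMPS}, to which it
refers for detailed proofs.}
Both routes thus depend on a structure theorem for the limit process.

In this paper we prove the theorem of \cite{PP} without such a result. We test
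the chain against the functions that equal
\[
a\cos\lambda r+b_i\sin\lambda r
\]
at the point $r$ of the $i$-th ray. A step along a ray acts on such a function
through the characteristic function of the step, and so multiplies it by
$1-\lambda^2/(2n)+o(1/n)$ on average. The returns to the rays contribute an
ergodic sum, whose mean is zero exactly when $\sum_ip_ib_i=0$. Under the same
condition the function is an eigenfunction of the Walsh semigroup with weights
$p_i$, and these eigenfunctions determine measures. This identifies the limit.
Tightness and the local time come from a pathwise comparison with a running
minimum. No time changes or stochastic integrals appear. Besides textbook facts
on Markov chains, martingales and renewal processes, we use three classical
results, each stated where it is needed: L\'evy's formula for the local time, the
finiteness of the mean ladder height, and the martingale central limit theorem.

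The theorem is not new, and several ingredients of the proof are borrowed. From
\cite{PP} we take the entrance and exit chains, the splitting into normal and
critical steps, and the view of the radius as a reflected martingale. The
overshoot estimate in Lemma \ref{l:Y} serves there to bound moments, following
Vysotsky \cite{Vy}. Mijatovi\'c and Vysotsky \cite{MV} studied the stability of
chains of overshoots. Test functions obeying a gluing condition at a vertex go
back to Freidlin and Wentzell \cite{FW}, and ours are the usual bounded
eigenfunctions of the Laplacian on a star graph. Lemma \ref{l:wave} imitates the
proof of L\'evy's characterization of Brownian motion by Kunita and Watanabe
\cite{KW}. Our contribution is to show that these functions can be applied
directly to the chain, and that one drift inequality supplies all the ergodic
theory that is needed.

\medskip

The paper is organized as follows. Section \ref{s:W} defines the WBM and
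describes its eigenfunctions. Section \ref{s:main} contains the assumptions, two
lemmas on an embedded chain, and the main result, Theorem \ref{t:main}. An example
is given in Section \ref{s:ex}. The theorem is proved in Section \ref{s:proof}.
Section \ref{s:skew}, which is not needed for that proof, derives the result for
membranes.

\section{Walsh's Brownian motion}\label{s:W}

Let $e_1,\dots,e_m$ be the coordinate vectors of $\mbR^m$, $m\geq1$. Put
$\|y\|=\sum_i|y_i|$ and $E^m=\{re_i\colon r\geq0,\ 1\leq i\leq m\}$. Fix weights
$\mathbf p=(p_1,\dots,p_m)$ with $p_i\geq0$ and $\sum_ip_i=1$. Let $B$ be a
Brownian motion, started at $r$ under $\Pb_r$, and let $T_0$ be its first zero.
The WBM $W_{\mathbf p}$ is the continuous Markov process on $E^m$ with the
transition function
\begin{equation}\label{e:Pt}
P_tf(re_i)=\E_r\big[f(B(t)e_i);\,t<T_0\big]
+\sum_{j=1}^mp_j\,\E_r\big[f(|B(t)|e_j);\,t\geq T_0\big],
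\end{equation}
see \cite{Wa,BPY} and \cite[Section 2]{PP}. For $m=2$, the difference of its
coordinates is the SBM with parameter $\gamma=p_1-p_2$. The local time of
$W_{\mathbf p}$ at $0$ is
\begin{equation}\label{e:L}
L(t)=\lim_{\ve\to0+}\frac1{2\ve}\int_0^t\1_{\|W_{\mathbf p}(s)\|\leq\ve}\,\di s .
\end{equation}
We will recognize it by the following classical formula.

\begin{thm}[L\'evy, see {\cite[Section 3.6]{KS}}]\label{t:Levy}
Let $B$ start at $r\geq0$ and put $\Lambda(t)=\max_{s\leq t}(-B(s))^+$. Then
almost surely
\[
\Lambda(t)=\lim_{\ve\to0+}\frac1{2\ve}\int_0^t\1_{B(s)+\Lambda(s)\leq\ve}\,\di s,
\qquad t\geq0 .
\]
\end{thm}

A \emph{wave} of frequency $\lambda\in\mbR$ is a function on $\mbR^m$ of the form
\[
f(y)=a\cos\Big(\lambda\sum_{i=1}^my_i\Big)+\sum_{i=1}^mb_i\sin(\lambda y_i),
\qquad\text{where } a,b_i\in\mbR \text{ and } \sum_{i=1}^mp_ib_i=0 .
\]
It is bounded and Lipschitz, and
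\begin{equation}\label{e:wave}
f(re_i)=a\cos\lambda r+b_i\sin\lambda r\qquad\text{for all } r\in\mbR .
\end{equation}

\begin{lem}\label{l:wave}
Let $X$ be a continuous $E^m$-valued process with natural filtration $(\cF_t)$.
Suppose that for every $\lambda$ and every wave $f$ of frequency $\lambda$,
\begin{equation}\label{e:F}
F(t,X):=f(X(t))+\frac{\lambda^2}2\int_0^tf(X(s))\,\di s,\qquad t\geq0,
\end{equation}
is a martingale. Then $X$ is a WBM with weights $\mathbf p$.
\end{lem}

\begin{proof}
Insert \eqref{e:wave} into \eqref{e:Pt}. The sines in the sum over $j$ cancel.
Moreover $\E_r[\sin\lambda B(t);\,t\geq T_0]=0$ by symmetry. Hence
\[
P_tf(re_i)=a\,\E_r\cos\lambda B(t)+b_i\,\E_r\sin\lambda B(t)
=\ex^{-\lambda^2t/2}f(re_i).
\]
Fix $s\geq0$ and $G\in\cF_s$. By assumption, $h(t)=\E[f(X(t));G]$ solves
$h'=-\lambda^2h/2$ for $t\geq s$. So $h(t)=\E[P_{t-s}f(X(s));G]$. In other words,
every wave has integral zero with respect to the finite signed measure
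\[
\nu(\Gamma)=\Pb(X(t)\in\Gamma,\,G)-\E\big[P_{t-s}\1_\Gamma(X(s));G\big],
\qquad\Gamma\subseteq E^m .
\]
We have to show that $\nu=0$. Let $\bar\nu$ be the image of $\nu$ under
$\|\cdot\|$, and let $\nu_i$ be the restriction of $\nu$ to the open $i$-th ray,
regarded as a measure on $(0,\infty)$. The waves with $a=1$, $b=0$ show that the
cosine transform of $\bar\nu$ vanishes, so $\bar\nu=0$. In particular
$\nu(\{0\})=0$. The waves with $a=0$, $b_j=\1_{j=i}-p_i$ now give
\[
\int\sin\lambda r\,\nu_i(\di r)=p_i\int\sin\lambda r\,\bar\nu(\di r)=0,
\qquad\lambda\in\mbR,
\]
so $\nu_i=0$ for every $i$.
\end{proof}

\section{Convergence to WBM and SBM}\label{s:main}

Let $\cX(k)=(R(k),l(k))$, $k\geq0$, be a Markov chain on
$\mbZ\times\{1,\dots,m\}$, with \emph{radius} $R$ and \emph{label} $l$. We call a
state $(u,i)$ \emph{positive} if $u\geq1$, and \emph{non-positive} otherwise. The
assumptions are as follows.

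\medskip
\noindent\textbf{A}$_1$. From a positive state $(u,i)$ the chain moves to
$(u+\xi^{(i)},i)$, where $\xi^{(i)}$ is integer-valued, with mean $0$ and
variance $v_i^2\in(0,\infty)$.

\noindent\textbf{A}$_2$. From a non-positive state it moves to a positive one.

\noindent\textbf{A}$_3$. There is $C\geq1$ such that
$\E_{(u,i)}R(1)\leq C(1+|u|)$ for all $u\leq0$ and all $i$.

\noindent\textbf{A}$_4$. The positive states communicate.
\medskip

These are the assumptions of \cite{PP}, except that we do not require the
$\xi^{(i)}$ to be $1$-arithmetic.

Let $\sigma_1<\sigma_2<\cdots$ be the times $k\geq0$ at which $R(k)\leq0$, and
put $\tau_k=\sigma_k+1$. These times are finite, since a centered non-degenerate
random walk oscillates. The \emph{exit chain} is $(\cX(\sigma_k))$ and the
\emph{entrance chain} is $(\cX(\tau_k))$. We interlace them into one Markov chain
\[
(Y_0,Y_1,Y_2,Y_3,\dots)=\big(\cX(\sigma_1),\cX(\tau_1),\cX(\sigma_2),\cX(\tau_2),\dots\big).
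\]
Its kernel $Q(z,\cdot)$ is the $\Pb_z$-law of $\cX(1)$ for non-positive $z$, and
the $\Pb_z$-law of $\cX(\sigma_1)$ for positive $z$. We write
\[
\rho(u,i)=u/v_i .
\]

\begin{lem}\label{l:Y}
\emph{(a)} The mean overshoot $\E_{(u,i)}|R(\sigma_1)|$ is finite for $u\geq1$,
and it is $o(u)$ as $u\to\infty$.

\emph{(b)} A chain with kernel $Q$ enters one and the same closed communicating
class within two steps from any state. This class is positive recurrent, and the
unique stationary distribution $\pi$ satisfies $\pi(|\rho|)<\infty$.
\end{lem}

\begin{proof}
(a) The strict ladder heights of a centered random walk with finite positive
variance have finite mean \cite[Section XVIII.5]{Fe}. Let $H_1,H_2,\dots$ be the
successive amounts by which the walk with step $\xi^{(i)}$ lowers its minimum,
and let $\theta=\min\{k\colon H_1+\dots+H_k\geq u\}\leq u$. Then
$|R(\sigma_1)|=H_1+\dots+H_\theta-u$. By Wald's identity its mean is
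$\E H_1\,\E\theta-u$, which is $o(u)$ by the elementary renewal theorem.

(b) By \textbf{A}$_2$ and \textbf{A}$_4$, the non-positive states that $\cX$ can
reach from positive states communicate. They also communicate for $Q$, since $Y$
records every visit to a non-positive state. Together with the states to which
they jump, they form a closed class, and this class is entered within two steps.

Put $V(u,i)=u$ for $u\geq1$ and $V(u,i)=2C(1+|u|)$ for $u\leq0$. By
\textbf{A}$_3$ we have $QV\leq V/2$ at non-positive states, and by (a) we have
$QV(u,i)=o(u)$ as $u\to\infty$. So $QV\leq V/2+K$ for some constant $K$, and
therefore
\begin{equation}\label{e:drift}
Q^kV\leq2^{-k}V+2K,\qquad k\geq0 .
\end{equation}
The sets $\{V\leq c\}$ are finite. Hence, for $z$ in the class, $Q^k(z,z')$
cannot tend to $0$ for all $z'$. This excludes transience and null recurrence.
The averages $k^{-1}\sum_{j<k}Q^j(z,\cdot)$ thus converge pointwise to $\pi$, and
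\eqref{e:drift} with Fatou's lemma gives $\pi(V)\leq2K$.
\end{proof}

The kernel $Q$ exchanges positive and non-positive states. So
$\pi=\frac12(\pout+\pin)$, where $\pout$ and $\pin$ are probability measures on
the non-positive and the positive states respectively, $\pout Q=\pin$ and
$\pin Q=\pout$. They are stationary for the exit and the entrance chain. They are
the only such distributions, because $\frac12(\nu+\nu Q)$ is stationary for $Q$
whenever $\nu$ is stationary for one of these chains.

We need the ergodic theorem for initial states that vary with $n$. The notation
$\kappa_n=O_\Pb(a_n)$ means that the sequence $\kappa_n/a_n$ is tight.

\begin{lem}\label{l:LLN}
Let $Y^n$ be chains with kernel $Q$ such that $\E|\rho(Y^n_0)|=o(\sqrt n)$. If
$|g|\leq c|\rho|$ for some $c$, and $\kappa_n=O_\Pb(\sqrt n)$, then
\[
\frac1{\sqrt n}\max_{k\leq\kappa_n}\Big|\sum_{j=0}^{k-1}\big(g(Y^n_j)-\pi(g)\big)\Big|
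\toP0,\qquad n\to\infty .
\]
\end{lem}

\begin{proof}
We may take $\kappa_n$ to be a constant multiple of $\sqrt n$. If $Y^n_0$ is a
fixed state, the $k$-th partial sum is $o(k)$ a.s.\ by Lemma \ref{l:Y} and the
ergodic theorem, and the claim follows. In general, put $q=\lceil\log_2n\rceil$.
By \eqref{e:drift},
\[
\E\sum_{j<q}V(Y^n_j)\leq2\,\E V(Y^n_0)+2Kq=o(\sqrt n),\qquad
\E V(Y^n_q)\leq2K+o(1).
\]
Since $|g-\pi(g)|$ is at most a multiple of $V$, the first bound shows that the
first $q$ terms are negligible. By the second, $Y^n_q$ lies in a fixed finite set
with probability as close to $1$ as we wish. The Markov property at time $q$ now
reduces the claim to the case of a fixed state.
\end{proof}

Define the weights by
\begin{equation}\label{e:p}
p_i=\frac{\mu_i}{\mu_1+\dots+\mu_m},\qquad
\mu_i=2\sum_{u\in\mbZ}\frac{|u|}{v_i}\,\pi(u,i).
\end{equation}
The denominator is finite by Lemma \ref{l:Y}, and it is positive since $\pi$
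charges positive states. We have $\pin Q=\pout$, $\pout Q=\pin$ and
$l(\sigma_1)=l(0)$, so
\begin{equation}\label{e:mu}
\begin{aligned}
v_i\mu_i&=\E_{\pin}\big[R(0)\1_{l(0)=i}\big]-\E_{\pout}\big[R(0)\1_{l(0)=i}\big]\\
&=\E_{\pin}\big[(R(0)-R(\sigma_1))\1_{l(0)=i}\big]\\
&=\E_{\pout}\big[R(1)\1_{l(1)=i}-R(0)\1_{l(0)=i}\big].
\end{aligned}
\end{equation}
These are the three expressions for the weights given in \cite{PP}.

Let $\cX^n=(R^n,l^n)$, $n\geq1$, be copies of the chain with arbitrary initial
distributions, and with exit and entrance times $\sigma^n_k$, $\tau^n_k$. Put
\[
X^n(t)=\frac{\rho(\cX^n([nt]))}{\sqrt n}\,e_{l^n([nt])},\qquad
L^n(t)=\frac1{\sqrt n}\sum_{k\colon\tau^n_k\leq[nt]}
\frac{R^n(\tau^n_k)-R^n(\sigma^n_{k+1})}{v_{l^n(\tau^n_k)}} .
\]

\begin{thm}[{\cite[Theorem 3.3]{PP}}]\label{t:main}
Let \textbf{\emph{A}}$_1$--\textbf{\emph{A}}$_4$ hold, and let
$X^n(0)\Rightarrow x\in E^m$. Then
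\[
(X^n,L^n)\Rightarrow(W_{\mathbf p},L)\quad\text{in } D([0,\infty),\mbR^{m+1}),
\qquad n\to\infty,
\]
where $W_{\mathbf p}$ is the WBM started at $x$ with the weights \eqref{e:p}, and
$L$ is its local time \eqref{e:L}.
\end{thm}

The proof is in Section \ref{s:proof}. We also record the consequence for a
Markov chain $S$ on $\mbZ$ with the membrane $\{-d,\dots,d\}$, $d\geq0$.

\medskip
\noindent\textbf{B}$_1$. The steps from states $u>d$ are distributed as $\xi_+$,
and those from states $u<-d$ as $\xi_-$. Here $\xi_\pm$ have mean $0$ and
variances $v_\pm^2\in(0,\infty)$.

\noindent\textbf{B}$_2$. From each state of the membrane, $S$ leaves the membrane
a.s., and its first position outside is integrable.

\noindent\textbf{B}$_3$. The states outside the membrane communicate.
\medskip

Put $\wt\sigma_0=0$. Let $\wt\tau_j$ be the first time $k\geq\wt\sigma_j$ with
$|S(k)|>d$. Let $\wt\sigma_{j+1}$ be the next time at which $S$ leaves the
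half-line, $\{u>d\}$ or $\{u<-d\}$, that contains $S(\wt\tau_j)$. Put
$\vf(u)=u/v_+$ for $u\geq0$ and $\vf(u)=u/v_-$ for $u<0$.

\begin{corl}[{\cite[Theorem 3.5]{PP}}]\label{c:skew}
Under \textbf{\emph{B}}$_1$--\textbf{\emph{B}}$_3$ the chain $(S(\wt\tau_j))$ has
a unique stationary distribution $\wt\pi$. If $S^n$ are copies of $S$ with
$\vf(S^n(0)/\sqrt n)\Rightarrow x\in\mbR$, then $\vf(S^n([n\cdot])/\sqrt n)$
converges in law to the SBM started at $x$ with parameter
\[
\gamma=\frac{\E_{\wt\pi}\,\vf(S(0)-S(\wt\sigma_1))}
{\E_{\wt\pi}\,|\vf(S(0)-S(\wt\sigma_1))|}.
\]
\end{corl}

\section{An example}\label{s:ex}

\begin{expl}
Let every $\xi^{(i)}$ equal $\pm D$ with probability $1/2$, where $D\geq1$ is an
integer. From every non-positive state let the chain jump to a random positive
state $(\zeta,J)$ with a fixed law. Assume that $\E\zeta<\infty$ and that this
law charges every residue class modulo $D$ on every ray. Then
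\textbf{A}$_1$--\textbf{A}$_4$ hold, $v_i=D$, and $\pin$ is the law of
$(\zeta,J)$. A walk started at $\zeta$ descends by $D\lceil\zeta/D\rceil$ up to
its exit time, so \eqref{e:mu} gives
\[
p_i=\frac{\E\big[\lceil\zeta/D\rceil\,\1_{J=i}\big]}{\E\lceil\zeta/D\rceil}.
\]
For $D=1$ and $m=2$ this is the formula announced in \cite{HS}. For $D\geq2$ the
steps are not $1$-arithmetic.
\end{expl}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Choose $\ve_n\to0$ such that $\Pb(\|X^n(0)-x\|\leq\ve_n)\to1$. Conditioning on
this event keeps the transition probabilities and changes the law of $\cX^n$ by
$o(1)$ in total variation. So we may assume that the event is certain. Then
$R^n(0)\leq O(\sqrt n)$, and $R^n(0)\geq-o(\sqrt n)$ because $x$ has non-negative
coordinates. By Lemma \ref{l:Y}(a), $\E|R^n(\sigma^n_1)|=o(\sqrt n)$. Thus Lemma
\ref{l:LLN} applies to the chain $Y^n$ embedded in $\cX^n$.

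From now on we drop the index $n$ from $\cX$, $R$, $l$, $Y$, $\sigma_k$ and
$\tau_k$. We fix an arbitrary $T>0$ and write $r_k=\rho(\cX(k))/\sqrt n$ and
$\eta_i=\xi^{(i)}/v_i$. The proof has three steps.

\medskip
\noindent\textbf{Step 1.} \emph{Critical steps are rare and small.}
Call the step from time $k$ to $k+1$ \emph{normal} if $R(k)>0$, and
\emph{critical} otherwise. Among the first $[nt]$ steps, let $N^n(t)$ be the
number of critical ones. Let $M^n(t)$ and $A^n(t)$ be the sums of the increments
$r_{k+1}-r_k$ over the normal and the critical ones respectively. Then
\begin{equation}\label{e:dec}
r_{[nt]}=r_0+M^n(t)+A^n(t),
\end{equation}
and, since $R(\sigma_k)\leq0<R(\tau_k)$ and $l(\tau_k)=l(\sigma_{k+1})$,
\begin{equation}\label{e:AL}
A^n(t)=\frac1{\sqrt n}\sum_{j=0}^{2N^n(t)-1}|\rho(Y_j)|,\qquad
L^n(t)=\frac1{\sqrt n}\sum_{j=1}^{2N^n(t)}|\rho(Y_j)| .
\end{equation}
A normal step on the $i$-th ray keeps the label, and its increment is distributed
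as $\eta_i/\sqrt n$. So $M^n$ is a martingale, and
$\E\sup_{t\leq T}M^n(t)^2\leq4T$ by Doob's inequality.

A critical step raises $r$ by at least $1/(v\sqrt n)$, where $v=\max_iv_i$.
Evaluate \eqref{e:dec} just before the last of the $N^n(T)$ critical steps, if
there is one. There $r\leq0$, so
\[
\frac{N^n(T)-1}{v\sqrt n}\leq|r_0|+\sup_{t\leq T}|M^n(t)| .
\]
This gives the first of the two relations
\begin{equation}\label{e:N}
N^n(T)=O_\Pb(\sqrt n),\qquad
\delta_n:=\frac1{\sqrt n}\max_{j\leq2N^n(T)}|\rho(Y_j)|\toP0 .
\end{equation}
The second follows from Lemma \ref{l:LLN} with $g=|\rho|$ and
$\kappa_n=2N^n(T)+1$, since a term of a sum is the difference of two partial
sums. Note that $|r_k|\leq\delta_n$ at every exit or entrance time $k\leq nT$.

\medskip
\noindent\textbf{Step 2.} \emph{Tightness and the local time.}
We use the martingale central limit theorem \cite[Theorem 18.2]{Bi}. It says that
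the partial sums of a martingale difference array converge in law to a standard
Brownian motion if, for every $t$, the conditional variances of the first $[nt]$
terms add up to $t+o(1)$ in probability, and Lindeberg's condition holds. For
$M^n$ the conditional variances add up to $([nt]-N^n(t))/n\toP t$. The Lindeberg
sum is at most $t\max_i\E[\eta_i^2;|\eta_i|\geq\ve\sqrt n]\to0$. Therefore
\[
B^n:=r_0+M^n\Rightarrow B,
\]
where $B$ is a Brownian motion started at $\|x\|$.

Put $\Lambda^n(t)=\max_{s\leq t}(-B^n(s))^+$. We claim that
\begin{equation}\label{e:sk}
|A^n(t)-\Lambda^n(t)|\leq\delta_n,\qquad|L^n(t)-A^n(t)|\leq\delta_n,\qquad t\leq T .
\end{equation}
The second bound is clear from \eqref{e:AL}. For $s\leq t$ we have
$r_{[ns]}\geq-\delta_n$, so $-B^n(s)=A^n(s)-r_{[ns]}\leq A^n(t)+\delta_n$. Thus
$\Lambda^n(t)\leq A^n(t)+\delta_n$. Conversely, either $A^n(t)=0$, or there is a
last entrance time $ns\leq nt$, and then
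$A^n(t)=A^n(s)=r_{ns}-B^n(s)\leq\delta_n+\Lambda^n(t)$. This proves \eqref{e:sk}.
By \eqref{e:dec} and the continuous mapping theorem,
\begin{equation}\label{e:rad}
(r_{[n\cdot]},L^n)\Rightarrow(B+\Lambda,\Lambda),
\end{equation}
with $\Lambda$ as in Theorem \ref{t:Levy}.

Let $s<t\leq T$. If the label is constant between the times $[ns]$ and $[nt]$,
then $\|X^n(t)-X^n(s)\|=|r_{[nt]}-r_{[ns]}|$. Otherwise there is an exit time $k$
between them, and
\[
\|X^n(t)-X^n(s)\|\leq|r_{[nt]}|+|r_{[ns]}|
\leq|r_{[nt]}-r_k|+|r_{[ns]}-r_k|+2\delta_n .
\]
So the modulus of continuity of $X^n$ on $[0,T]$ is at most $2\delta_n$ plus
twice that of $r_{[n\cdot]}$. By \eqref{e:rad}, the sequence $(X^n,L^n)$ is tight
and its limit points are continuous.

Let $(X,L)$ be the limit along a subsequence. The process $X$ starts at $x$ and
lives on the coordinate axes. By \eqref{e:rad}, the pair $(\sum_iX_i,L)$ has the
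law of $(B+\Lambda,\Lambda)$. Since $B+\Lambda\geq0$, the process $X$ takes values
in $E^m$. By Theorem \ref{t:Levy}, $L$ is obtained from $X$ by formula
\eqref{e:L}. It remains to show that $X$ is a WBM with weights $\mathbf p$.

\medskip
\noindent\textbf{Step 3.} \emph{Identification of the limit.}
Let $f$ be a wave of frequency $\lambda$. Put $f_k=f(X^n(k/n))$, and let $\E_k$
denote the conditional expectation given $\cX(0),\dots,\cX(k)$.

Consider a normal step on the $i$-th ray. By \eqref{e:wave},
$f(re_i)=\operatorname{Re}\big((a-\mathrm ib_i)\ex^{\mathrm i\lambda r}\big)$ for
all real $r$, so this formula also covers a step that passes the origin. Since
$\E\ex^{\mathrm i\lambda\eta_i/\sqrt n}=1-\lambda^2/(2n)+o(1/n)$,
\begin{equation}\label{e:normal}
\E_kf_{k+1}-f_k=-\frac{\lambda^2}{2n}f_k+o\Big(\frac1n\Big),
\end{equation}
uniformly in the position. Let $Z^n(t)$ be the sum of $f_{k+1}-\E_kf_{k+1}$ over
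the normal steps $k<[nt]$. This is a martingale. As $f$ is Lipschitz,
$\E Z^n(t)^2\leq ct$ with $c$ independent of $n$.

For the critical steps we use the expansion $f(re_i)=a+\lambda b_ir+O(r^2)$. At
such a step $r_k\leq0<r_{k+1}$, so
\[
f_{k+1}-f_k=\lambda\big(b_{l(k)}|r_k|+b_{l(k+1)}|r_{k+1}|\big)+O(r_k^2+r_{k+1}^2).
\]
Put $g(u,i)=b_i|u|/v_i$. For $t\leq T$, the critical steps $k<[nt]$ contribute in
total
\begin{equation}\label{e:critical}
\frac\lambda{\sqrt n}\sum_{j=0}^{2N^n(t)-1}g(Y_j)+O\big(\delta_nA^n(T)\big).
\end{equation}
Here the choice \eqref{e:p} of the weights enters:
\[
2\pi(g)=\sum_ib_i\mu_i=(\mu_1+\dots+\mu_m)\sum_ip_ib_i=0 .
\]
By Lemma \ref{l:LLN}, \eqref{e:N} and the tightness of $A^n(T)$, the expression
\eqref{e:critical} tends to $0$ in probability.

Now add the normal and the critical increments. The sum of $f_k/n$ over the
normal steps $k<[nt]$ differs from $\int_0^tf(X^n(s))\,\di s$ by
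$O((N^n(t)+1)/n)$. With $F$ from \eqref{e:F}, we therefore get from
\eqref{e:normal} that
\[
F(t,X^n)-F(0,X^n)-Z^n(t)\toP0,\qquad t\leq T .
\]
The left-hand side is bounded in $L^2$, so the convergence also holds in $L^1$.
Let $s<t$, and let $\Phi$ be a bounded continuous function of the values of a
path at finitely many times in $[0,s]$. Since $Z^n$ is a martingale,
\[
\E\big[\big(F(t,X^n)-F(s,X^n)\big)\Phi(X^n)\big]\to0 .
\]
The functional under the expectation is bounded, and it is continuous at
continuous paths. Hence $\E[(F(t,X)-F(s,X))\Phi(X)]=0$, that is, $F(\cdot,X)$ is a
martingale. By Lemma \ref{l:wave}, $X$ is a WBM with weights $\mathbf p$. All
limit points of $(X^n,L^n)$ thus have the asserted law, and the theorem is
proved.\qed

\section{Proof of Corollary \ref{c:skew}}\label{s:skew}

We unfold the walk onto two rays, as in \cite{IP,PP}. Cut the path of $S^n$ into
the stretches $[\wt\tau_j,\wt\sigma_{j+1}]$, $j\geq0$. On the $j$-th stretch put
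$l=\sgn S^n(\wt\tau_j)$ and $R=lS^n-d$, and join each stretch to the next by a
single step. By the strong Markov property, the result is a Markov chain $\cX^n$
with the labels $\pm$. It satisfies \textbf{A}$_1$ with $\xi^{(\pm)}=\pm\xi_\pm$.
From a state $(u,l)$ with $u\leq0$ it moves to $(|w|-d,\sgn w)$, where $w$ is the
first position outside the membrane of $S$ started at $l(u+d)$. This gives
\textbf{A}$_2$. It also gives \textbf{A}$_3$, because $R(1)=|u|-2d$ for $u<-2d$,
and \textbf{B}$_2$ covers the finitely many other states. Finally,
\textbf{A}$_4$ follows from \textbf{B}$_3$.

The entrance chain of $\cX^n$ is a recoding of $(S^n(\wt\tau_j))$, so $\wt\pi$
exists, is unique, and corresponds to $\pin$. For $|S(0)|>d$ we have
\[
\vf(S(0)-S(\wt\sigma_1))=l(0)\,\frac{R(0)-R(\sigma_1)}{v_{l(0)}},
\]
so \eqref{e:mu} yields $\gamma=p_+-p_-$. By \textbf{B}$_2$,
$S^n(\wt\tau_0)-S^n(0)=O_\Pb(1)$, and hence $X^n(0)\Rightarrow(x^+,x^-)$. By
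Theorem \ref{t:main}, $X^n_+-X^n_-$ converges to the required SBM.

It remains to compare the two clocks. For $\wt\tau_j\leq k<\wt\sigma_{j+1}$, let
$k'$ be the time of $\cX^n$ that corresponds to the time $k$ of $S^n$. For
$\wt\sigma_j\leq k<\wt\tau_j$, put $k'=\sigma_j$ if $j\geq1$ and $k'=0$ if $j=0$.
Then, uniformly in $k$,
\[
\vf\big(S^n(k)/\sqrt n\big)=(X^n_+-X^n_-)(k'/n)+O_\Pb(1/\sqrt n).
\]
Every stretch contains at least one step, so $k'\leq2k$. Consequently
\[
\max_{k\leq nT}|k'-k|\leq\sum_{j=0}^{N^n(2T)+1}(\wt\tau_j-\wt\sigma_j+1).
\]
The summands have uniformly bounded means, since the membrane is finite and is
left a.s. By \eqref{e:N}, the sum is $O_\Pb(\sqrt n)$. The limit process is
continuous, so a time shift of this size does not affect the convergence.\qed

\end{document}
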